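\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\rcr}{\overline{\mathrm{cr}}}
\newcommand{\pcr}{\mathrm{pcr}}
\newcommand{\ocr}{\mathrm{ocr}}
\newcommand{\iocr}{\mathrm{iocr}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bv}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\title{Sharp lower bounds for the crossing numbers of random\\ and pseudorandom graphs via quadratic programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spencer and T\'oth asked in 2002 how large $p$ must be for the crossing number of the random graph $G(n,p)$, divided by the square of its number of edges, to have the same limit as for complete graphs. This was known to happen for constant $p$ and, for the rectilinear crossing number, when $np/\log n\to\infty$. We prove that for both crossing numbers it happens if and only if $np\to\infty$. Together with the recent proof of the Harary--Hill conjecture, this gives
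\[
\Cr(G(n,p))=(1+o(1))\,\frac{p^2n^4}{64}\qquad\text{whenever } np\to\infty ,
\]
and $2$-page drawings attain this value. The lower bound holds for every graph of small discrepancy, however sparse. For $np\ge n^{c}$ we prove the corresponding statement for the independent odd crossing number.
\end{abstract}

\noindent{\bf Keywords:} crossing number, random graph, odd crossing number, maximum cut, quadratic programming, semidefinite programming

\smallskip
\noindent{\bf AMS Subject Classification:} 05C10, 05C62, 05C80, 90C20, 90C22

\section{Introduction}

The \emph{crossing number} $\Cr(G)$ is the least number of crossings with which a graph $G$ can be drawn in the plane. If the edges must be straight, we get the \emph{rectilinear crossing number} $\rcr(G)$. If the vertices must lie on a line, and each edge on one side of it, we get the \emph{$2$-page crossing number} $\nu_2(G)$.

One may also change what is counted \cite{which,tutte}. The \emph{pair crossing number} $\pcr(G)$ minimizes the number of pairs of edges that cross, and the \emph{odd crossing number} $\ocr(G)$ the number of pairs that cross an odd number of times. The \emph{independent odd crossing number} $\iocr(G)$ counts only those odd pairs that are \emph{independent}, that is, have no common end. Thus
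\[
\iocr(G)\le\ocr(G)\le\pcr(G)\le\Cr(G)\le\min\{\nu_2(G),\rcr(G)\}.
\]
Throughout, $G=(V,E)$ is a simple graph with $m\ge 1$ edges.

\subsection{Drawings of $K_N$}

Let $\chi$ be one of $\Cr$, $\rcr$, $\iocr$. Averaging over subgraphs shows that $\chi(K_N)/\binom N4$ is nondecreasing in $N$. Since $K_N$ has $3\binom N4$ independent pairs of edges, there is a constant $\gamma_\chi>0$ with
\begin{equation}\label{eq:gamma}
\frac{\chi(K_N)}{3\binom N4}\nearrow 2\gamma_\chi,
\qquad\text{and hence}\qquad
\chi(K_N)\sim\gamma_\chi\binom N2^2 .
\end{equation}
Bla\v zek and Koman \cite{bk} found $2$-page drawings of $K_N$ with
$Z(N):=\frac14\lfloor\frac N2\rfloor\lfloor\frac{N-1}2\rfloor\lfloor\frac{N-2}2\rfloor\lfloor\frac{N-3}2\rfloor$
crossings. The Harary--Hill conjecture, $\Cr(K_N)=Z(N)$, was recently proved by OpenAI \cite{openai}; see also \cite{balko}. Therefore
\begin{equation}\label{eq:hill}
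\gamma_{\Cr}=1/16 .
\end{equation}
The constant $\gamma_{\rcr}$ is unknown. For $\iocr(K_N)$ we refer to Schaefer and \v Stefankovi\v c \cite{ss}, whose results we do not use. We need (\ref{eq:hill}) only to put a numerical value in our formulas.

\subsection{Drawings of random graphs}

Placing $G$ at random on an optimal drawing of a complete graph gives $\chi(G)\le\gamma_\chi m^2$ (Claim~\ref{cla:upper}). The question is whether a graph with no particular structure can be drawn substantially better.

Pach and T\'oth \cite{thirteen} showed that $\Cr(G(n,p))$ has order $m^2$ once $np$ exceeds a constant. Spencer and T\'oth \cite{st} then posed two problems, for each of $\rcr$, $\Cr$ and $\pcr$. For which $p$ is the ratio to $m^2$ bounded away from zero? For which $p$ is it close to its limiting value for complete graphs? They bounded the ratio away from zero for $\Cr$ when $np\ge c>1$, and for $\pcr$ when $np\ge n^c$. They obtained the limiting value only for $\rcr$, and only when $np/\log n\to\infty$.

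The closest later work concerns dense graphs. Fox, Pach and Suk \cite{fps} for $\rcr$, and Sol\'e-Pi \cite{sole} for $\Cr$, showed that graphs which are close in the cut metric have crossing numbers within $o(n^4)$ of each other. This answers the second problem for constant $p$. For sparse graphs an error of that size exceeds $m^2$.

\subsection{Main results}

We settle the second problem for $\Cr$ and $\rcr$, by way of a deterministic statement.

Ignore isolated vertices. Let $\vec E$ be the set of the $2m$ directed edges, with the uniform distribution, and let $\pi(u)=d_u/2m$, where $d_u$ is the degree of $u$. The \emph{discrepancy} of $G$ is
\[
\delta(G):=\max_{f,g:V\to[-1,1]}\Bigl|\,\Ex_{(u,v)\in\vec E}\,f(u)g(v)-\Ex_\pi f\;\Ex_\pi g\,\Bigr| .
\]
Let $\sigma(G)$ be the second largest absolute value of an eigenvalue of the random walk on $G$, counting multiplicities. We will see that $\delta(G)\le\sigma(G)$.

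\begin{theorem}\label{thm:one}
For every $\zeta>0$ there is a $\delta_0>0$ such that every graph with $\delta(G)\le\delta_0$ satisfies
\begin{align}
(\gamma_{\Cr}-\zeta)\,m^2&\le\Cr(G)\le\gamma_{\Cr}\,m^2,\tag{A}\\
(\gamma_{\rcr}-\zeta)\,m^2&\le\rcr(G)\le\gamma_{\rcr}\,m^2.\tag{B}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:two}
For all $c,\zeta>0$ there is an $m_0$ such that every graph with $m\ge m_0$ and $\sigma(G)\le m^{-c}$ satisfies
\[
(\gamma_{\iocr}-\zeta)\,m^2\le\iocr(G)\le\gamma_{\iocr}\,m^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:three}
Let $G=G(n,p)$, where $pn^2\to\infty$. All limits below are in probability.
\begin{enumerate}
\item[(i)] For $\chi\in\{\Cr,\rcr\}$, one has $\chi(G)/m^2\to\gamma_\chi$ if and only if $np\to\infty$. In that case both $\Cr(G)$ and $\nu_2(G)$ equal $(1+o(1))\,p^2n^4/64$.
\item[(ii)] If $np\ge n^c$ for a fixed $c>0$, then $\iocr(G)/m^2\to\gamma_{\iocr}$.
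\end{enumerate}
\end{theorem}

We do not settle the problem for $\pcr$. Section~\ref{sec:concl} explains what (ii) gives in that case.

The method has parallels in the work of de Klerk and Pasechnik \cite{dp} on $2$-page drawings. They treat crossing minimization as a maximum cut problem, following Buchheim and Zheng \cite{bz}, and bound it by a semidefinite certificate. They also sort the vertices of a drawing into boundedly many \emph{types}, so that the number of crossings is bounded below by a quadratic form on a simplex whose dimension does not depend on $n$. In a $2$-page drawing the types can be read off the spine. Our task is to find types in a drawing that has no spine.

Several ideas are borrowed. Routing the edges of one graph along randomly chosen edges of a drawing of another is used in \cite{sole}. Cutting up an arrangement by a random sample is standard \cite{cs}. The use of a geometric regularity lemma in (B) follows \cite{fps}. The proof of Theorem~\ref{thm:two} combines weak regularity \cite{fk} with a counting lemma, as is usual for sparse pseudorandom structures \cite{cfz}.

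\subsubsection*{Outline of this paper}
Section~\ref{sec:gw} bounds the discrepancy by a semidefinite certificate and relates it to types. In Section~\ref{sec:qp} we define types for a crossing-minimal drawing and derive the quadratic program, and in Section~\ref{sec:one} we prove Theorem~\ref{thm:one}. Section~\ref{sec:maxcut} expresses $\iocr$ as a maximum cut problem, Section~\ref{sec:psd} bounds its objective function, and Section~\ref{sec:two} proves Theorem~\ref{thm:two}. Random graphs are treated in Section~\ref{sec:three}, and Section~\ref{sec:concl} discusses what remains open.

\section{The Goemans--Williamson bound and discrepancy}\label{sec:gw}

We write $\delta=\delta(G)$ and $\sigma=\sigma(G)$. Taking for $f$ and $g$ the indicator function of one vertex gives
\begin{equation}\label{eq:small}
\frac1{2m}\le\pi(u)\le\sqrt\delta\qquad(u\in V).
\end{equation}
So $m$ is large when $\delta$ is small, and two independently chosen edges share an end with probability at most $4\sqrt\delta$.

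Let $\bv A$ be the adjacency matrix, $\bv d$ the vector of degrees, and $\bv B=\bv A-\bv d\bv d^T/2m$. Then $2m\delta$ is the maximum of $f^T\bv Bg$ over sign vectors $f,g$. This is a maximum cut problem with signed weights, and the dual of the Goemans--Williamson relaxation \cite{gw} gives the following well-known certificate.

\begin{lemma}\label{lem:gw}
If $\Diag(\bv w)+\bv B\succeq0$ and $\Diag(\bv w)-\bv B\succeq0$, then $\delta\le\frac1{2m}\sum_uw_u$. In particular $\delta\le\sigma$.
\end{lemma}

\begin{proof}
The hypothesis implies $\bv w\ge0$. For $f,g:V\to[-1,1]$,
\[
4f^T\bv Bg=(f+g)^T\bv B(f+g)-(f-g)^T\bv B(f-g)\le2\sum_uw_u\bigl(f(u)^2+g(u)^2\bigr)\le4\sum_uw_u .
\]
The matrix $\Diag(\bv d)^{-1/2}\bv B\,\Diag(\bv d)^{-1/2}$ has norm $\sigma$, so $\bv w=\sigma\bv d$ is feasible.
\end{proof}

A \emph{typing} with $K$ types assigns to each vertex $u$ a probability distribution $\tau_u$ on a set of size $K$. Put
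\[
\mu_i=\Ex_{u\sim\pi}\,\tau_u(i),\qquad x_{ij}=\Ex_{(u,v)\in\vec E}\,\tau_u(i)\tau_v(j),\qquad q_{ij}=\mu_i\mu_j .
\]
Both $\bv x$ and $\bv q$ lie in the standard simplex of $\mathbb R^{K^2}$. The first describes the types of a random edge, and the second those of a random pair of vertices.

\begin{lemma}\label{lem:types}
For every typing, $|x_{ij}-q_{ij}|\le\delta$ for all $i,j$. If $\bv Q$ is a symmetric $K^2\times K^2$ matrix with entries in $[0,b]$, then
$\bv x^T\bv Q\bv x\ge\bv q^T\bv Q\bv q-2bK^2\delta$.
\end{lemma}

\begin{proof}
The first statement follows from the definition of $\delta$. For the second, write the difference of the two forms as $(\bv x-\bv q)^T\bv Q(\bv x+\bv q)$.
\end{proof}

\section{A quadratic programming lower bound for $\Cr(G)$}\label{sec:qp}

Fix $0<\eps<1/100$ and put $\beta=(\eps^2/144)^2$. In this section $\delta$ is assumed sufficiently small in terms of $\eps$, and the constants in $O(\cdot)$ are absolute.

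Let $\dd$ be a drawing of $G$ with $\Cr(G)$ crossings, in which no three edges cross at one point. By minimality, no edge crosses itself, adjacent edges do not cross, and two edges cross at most once.

\subsection{Most edges are crossed often}

Call an edge \emph{long} if it has at least $\beta m$ crossings in $\dd$, and \emph{short} otherwise.

We use the separator theorem of Gazit and Miller \cite{gm} (see also \cite{pss}). Let a planar graph have nonnegative vertex weights with sum $W$, none larger than $2W/3$. Then its vertices can be split into two parts, each of weight at least $W/3$, joined by at most $2(\sum_z\deg(z)^2)^{1/2}$ edges.

\begin{lemma}\label{lem:short}
At most $\eps m$ edges are short.
\end{lemma}

\begin{proof}
Delete the long edges and turn each remaining crossing into a vertex. The resulting planar graph $P$ has at most $\beta m^2/2$ new vertices. By (\ref{eq:small}), the sum of its squared degrees is at most $8\beta m^2+4\sqrt\delta\,m^2\le9\beta m^2$.

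Give weight $\pi(u)$ to each $u\in V$ and weight $0$ to the new vertices. As long as some part has weight above $\eps/2$, split it by the separator theorem, which applies by (\ref{eq:small}). We end with at most $6/\eps$ parts, each of weight at most $\eps/2$. At most $(6/\eps)\cdot6\sqrt\beta\,m=\eps m/4$ edges of $P$ join different parts. Hence at most $\eps m/4$ short edges have their ends in different parts.

Now regard the parts as types. The proportion of edges of $G$ with both ends in one part is
\[
\sum_ix_{ii}\le\sum_i\mu_i^2+\frac{6\delta}\eps\le\frac\eps2+\frac\eps4 .\qedhere
\]
\end{proof}

\subsection{The type of a vertex}

Let $r=\lceil\beta^{-1}\ln(1/\eps)\rceil$, and let $R$ consist of $r$ edges chosen independently and uniformly. Say that a long directed edge \emph{misses} $R$ if none of its first $\lceil\beta m\rceil$ crossings is with an edge of $R$. These crossings are with distinct edges, so this has probability at most $(1-\beta)^r\le\eps$. We fix a set $R$ that is missed by at most an $\eps$-fraction of $\vec E$.

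Cut each edge of $R$ at its crossings with the other edges of $R$. Along each open piece, group the crossings into consecutive runs of length $\lceil\eps m\rceil$, the last run possibly shorter. The closed arc from the first to the last crossing of a run is a \emph{hub}; it may be a single point. The hubs are pairwise disjoint and contain no vertex of $G$. Each has at most $2\eps m$ crossings. Number them $1,\dots,K-1$, and note that
\[
K\le1+r(r+1/\eps),
\]
a bound that depends only on $\eps$. Choose a crossing $z_i$ on each hub $i$.

Suppose that $g=(u,w)\in\vec E$ is long, is not in $R$, and does not miss $R$. Its \emph{lead} is the arc of $g$ from $u$ to its first crossing with $R$. Its \emph{type} is the number of the hub on which the lead ends. Every other directed edge has type $0$.

Let $\tau_u$ be the distribution of the type of a uniformly random edge leaving $u$. Then $\mu_i$ is the proportion of $\vec E$ that has type $i$. Each crossing is the end of at most two leads, so with Lemma~\ref{lem:short} we get
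\begin{equation}\label{eq:mu}
\mu_0\le2\eps+r/m\le3\eps,\qquad\mu_i\le2\eps\quad(i\ne0).
\end{equation}

\subsection{Counting crossings by types}

A \emph{route} is a triple $\rho=(g,e,g')$ of directed edges, where $e=(u,v)$, $g$ leaves $u$, and $g'$ leaves $v$. Its types are those of $g$ and $g'$, in this order. A \emph{random route} is obtained by choosing $e$ uniformly, and then $g$ and $g'$ uniformly and independently. Each of $g,e,g'$ is then uniform on $\vec E$, and the pair of types has distribution $\bv x$.

Suppose that $\rho$ has nonzero types $i,j$. Its \emph{extension} $Y(\rho)$ is the union of the two leads and the hubs $i,j$. Its \emph{curve} runs from $z_i$ along hub $i$, back along the lead of $g$, along $e$, along the lead of $g'$, and along hub $j$ to $z_j$.

Two routes \emph{clash} if one of their four types is $0$, or if the extension of one meets the extension or the middle edge of the other. Their \emph{cost} is
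\[
c(\rho,\rho')=\mathbf 1[\text{the middle edges cross}]+100\cdot\mathbf 1[\rho\text{ and }\rho'\text{ clash}].
\]
Let $Q_{ij,kl}$ be the expected cost of two independent random routes, conditioned on having types $(i,j)$ and $(k,l)$. If $x_{ij}x_{kl}=0$, put $Q_{ij,kl}=0$. The matrix $\bv Q$ is symmetric, with entries in $[0,101]$.

\begin{proposition}\label{pro:x}
$\bv x^T\bv Q\bv x\le2\,\Cr(G)/m^2+O(\eps)$.
\end{proposition}

\begin{proof}
The left side is the expected cost of two independent random routes $\rho,\rho'$. Their middle edges cross with probability $2\,\Cr(G)/m^2$. By (\ref{eq:mu}), type $0$ occurs with probability $O(\eps)$.

Now fix $\rho$ with nonzero types. A lead starting at $u$ is met by at most $d_u+\lceil\beta m\rceil$ edges, and a hub by at most $1+2\eps m$ edges. By (\ref{eq:small}), only $O(\eps m)$ edges meet $Y(\rho)$. So one of the three edges of $\rho'$ meets $Y(\rho)$ with probability $O(\eps)$. This accounts for the middle edge and the leads of $\rho'$.

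A lead meets no hub except at its last point. Hence a hub of $\rho'$ meets $Y(\rho)$ only if it is also a hub of $\rho$. This has probability $O(\eps)$ by (\ref{eq:mu}). The same estimates hold with $\rho$ and $\rho'$ exchanged.
\end{proof}

\subsection{The quadratic program}

We now bound the same quadratic form from below at the product point $\bv q$.

\begin{proposition}\label{pro:q}
For every $N\ge4$,
\[
\bv q^T\bv Q\bv q\ge\bigl(1-3\eps N-N^2K^2\delta\bigr)\frac{\Cr(K_N)}{3\binom N4}-O(1/N).
\]
\end{proposition}

\begin{proof}
Choose types $i_1,\dots,i_N$ independently according to $\mu$. Call the choice \emph{good} if no type is $0$ and $x_{i_ai_b}>0$ for all $a<b$. By Lemma~\ref{lem:types}, $q_{ij}\le\delta$ whenever $x_{ij}=0$. So the choice is good with probability at least $1-3\eps N-N^2K^2\delta$.

Given a good choice, pick independently, for each $a<b$, a random route $\rho_{ab}$ conditioned on having types $(i_a,i_b)$. We draw $K_N$ with vertex $a$ near $z_{i_a}$ and edge $ab$ near the curve of $\rho_{ab}$, as follows.

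Surround each vertex and each crossing of $\dd$ by a small disc. Every curve consists of at most five arcs, each contained in one edge of $\dd$. Draw all arcs that lie in the same edge in distinct parallel lanes close to it. Inside the discs use straight segments, whether a curve passes through, changes from one arc to the next, or ends. Vertex $a$ is a generic point of the disc around $z_{i_a}$. Finally, cut out any loops.

Two arcs in different edges of $\dd$ have at most one disc in common. Two arcs in the same edge can cross only in one of the at most four discs in which one of them ends. Hence any two edges of $K_N$ cross at most $5\cdot5\cdot4=100$ times. If two routes do not clash, their curves meet only where their middle edges cross, and this produces one crossing. In all cases, $ab$ and $a'b'$ cross at most $c(\rho_{ab},\rho_{a'b'})$ times.

There are at most $N^3/2$ adjacent pairs of edges. Taking the expectation over the routes, we find for every good choice that
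\[
\Cr(K_N)\le50N^3+\sum_{\{ab,\,a'b'\}\text{ independent}}Q_{i_ai_b,\;i_{a'}i_{b'}} .
\]
The right side is nonnegative for every choice of types. Its expectation is $50N^3+3\binom N4\bv q^T\bv Q\bv q$, and the proposition follows.
\end{proof}

\section{Comparison with complete graphs: proof of Theorem~\ref{thm:one}}\label{sec:one}

All our upper bounds come from the following standard observation. Let $\iota(G)\le m^2/2$ be the number of independent pairs of edges of $G$.

\begin{claim}\label{cla:upper}
For $\chi\in\{\Cr,\rcr,\iocr\}$, every graph satisfies $\chi(G)\le2\gamma_\chi\,\iota(G)$. Also $\nu_2(G)\le\iota(G)/8$.
\end{claim}

\begin{proof}
We may assume $n=|V|\ge4$. Map $V$ by a random bijection to the vertices of an optimal drawing of $K_n$. Only independent pairs contribute, and each contributes $\chi(K_n)/(3\binom n4)\le2\gamma_\chi$ on average. For $\nu_2$, use a $2$-page drawing with $Z(n)\le\frac38\binom n4$ crossings.
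\end{proof}

\subsection{Proof of (A)}

Propositions~\ref{pro:x} and~\ref{pro:q} and Lemma~\ref{lem:types} give
\[
\frac{2\,\Cr(G)}{m^2}\ge\bigl(1-3\eps N-N^2K^2\delta\bigr)\frac{\Cr(K_N)}{3\binom N4}-O\Bigl(\frac1N+\eps+K^2\delta\Bigr).
\]
Choose $N$ large, then $\eps$ small, and then $\delta_0$ small. Since $K$ is bounded in terms of $\eps$, (\ref{eq:gamma}) shows that the right side is at least $2\gamma_{\Cr}-2\zeta$. \qed

\subsection{Proof of (B)}

Here the types come from the regularity lemma for semialgebraic relations \cite{fglnp}, in the following special case. For every $\eps>0$ there is a $K$ such that every sufficiently large planar point set in general position has a partition into at most $K$ parts with this property: four independent uniform points lie, with probability at least $1-\eps$, in a \emph{homogeneous} quadruple of parts $(i,j,k,l)$. Homogeneous means that the four parts are distinct, and that either all segments from $i$ to $j$ cross all segments from $k$ to $l$, or no two such segments cross.

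Take an optimal straight-line drawing of $G$ with its vertices in general position. Replace each vertex $u$ by $d_u$ points, so that the $2m$ points are in general position. Take them so close to $u$ that copies of three distinct vertices have the same orientation as the vertices themselves. Apply the lemma, and let $\tau_u(i)$ be the proportion of copies of $u$ in part $i$. Put $Q_{ij,kl}=1$ if $(i,j,k,l)$ is homogeneous and crossing, and $Q_{ij,kl}=0$ otherwise.

If two independent edges receive types with $Q_{ij,kl}=1$, then they cross. The $2m$ points determine at least $\rcr(K_{2m})$ crossings, each corresponding to eight ordered quadruples. Therefore
\[
\bv x^T\bv Q\bv x\le\frac{2\,\rcr(G)}{m^2}+4\sqrt\delta,\qquad
\bv q^T\bv Q\bv q\ge\frac{8\,\rcr(K_{2m})}{(2m)^4}-\eps .
\]
The last fraction tends to $2\gamma_{\rcr}$ as $m\to\infty$. Take $\eps=\zeta$ and $\delta_0$ small, and apply (\ref{eq:small}) and Lemma~\ref{lem:types}. \qed

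\section{Formulating $\iocr(G)$ as a maximum cut problem}\label{sec:maxcut}

In a drawing that is optimal for $\iocr$, two edges may cross many times. The number of hubs is then out of control, so we work with parities instead.

Fix a linear order on $V$, and let $t(u,x)$ be $1$, $0$ or $-1$ according as $u<x$, $u=x$ or $u>x$. Put
\[
T(u,v,x,y)=t(u,x)\,t(u,y)\,t(v,x)\,t(v,y).
\]
For a \emph{signing} $a:V\times E\to\{\pm1\}$ and independent edges $uv,xy$, put
\[
S_a(uv,xy)=T(u,v,x,y)\,a(u,xy)\,a(v,xy)\,a(x,uv)\,a(y,uv).
\]
The next lemma is classical (see \cite{tutte}), and we recall its short proof.

\begin{lemma}\label{lem:reform}
$\iocr(G)$ is the minimum, over all signings $a$, of the number of independent pairs with $S_a=-1$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the straight-line drawing with the vertices in the given order on a circle. Two independent edges cross in $\mathcal C$ exactly when $T=-1$.

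Any other drawing $\dd$ may be deformed to have the same vertex positions, and to be in general position with respect to $\mathcal C$. The two versions of an edge $e$ form a closed curve $\Gamma_e$. For $x\notin e$, let $a(x,e)=-1$ if $\Gamma_e$ has odd winding number around $x$. Let $a=1$ in all other cases.

Let $e=uv$ and $f=xy$ be independent. Then $a(x,e)a(y,e)$ gives the parity of the number of crossings of $\Gamma_e$ with the $\dd$-version of $f$. Likewise $a(u,f)a(v,f)$ gives that of $\Gamma_f$ with the $\mathcal C$-version of $e$. In the product the crossings between different drawings cancel. So $S_a(e,f)=-1$ exactly when $e$ and $f$ cross an odd number of times in $\dd$.

Conversely, pulling an edge $f$ over a vertex $u\notin f$ changes its crossing parity with precisely the edges at $u$. This has the same effect as changing $a(u,f)$. Hence every $S_a$ comes from a drawing.
\end{proof}

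For functions $a_1,\dots,a_4$ on $V\times\vec E$, define
\[
\Lambda(a_1,a_2,a_3,a_4)=\Ex\bigl[T(u,v,x,y)\,a_1(u,x,y)\,a_2(v,x,y)\,a_3(x,u,v)\,a_4(y,u,v)\bigr],
\]
where $(u,v)$ and $(x,y)$ are chosen independently from $\vec E$. Write $\Lambda(a)=\Lambda(a,a,a,a)$. Since $T$ vanishes when the two edges share an end, Lemma~\ref{lem:reform} gives
\begin{equation}\label{eq:maxcut}
\frac{4\,\iocr(G)}{m^2}=\frac{2\,\iota(G)}{m^2}-\max_a\Lambda(a)\ \ge\ 1-4\sqrt\delta-\max_a\Lambda(a),
\end{equation}
with the maximum taken over signings. This is a maximum cut problem in a signed $4$-uniform hypergraph. If $(x,y)$ and the last two factors are fixed, what remains is a signed maximum cut problem on $G$ itself. We bound that inner problem next.

\section{A semidefinite bound on the objective function}\label{sec:psd}

For $h:V\times\vec E\to\mathbb R$, define
\[
\|h\|_\square=\max_{f_0,f_1,f_2}\bigl|\Ex\bigl[h(u,x,y)\,f_0(x,y)\,f_1(u,x)\,f_2(u,y)\bigr]\bigr| .
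\]
Here $u\sim\pi$ and $(x,y)\in\vec E$ are independent, and the $f_i$ take values in $[-1,1]$. Let $\bv P$ be the transition matrix of the random walk on $G$.

\begin{lemma}\label{lem:walk}
Let $k$ be a positive integer with $\sigma^{2k}\le1/m$. If $a_1,\dots,a_4$ take values in $[-1,1]$, then
\[
|\Lambda(a_1,a_2,a_3,a_4)|^{2k}\le3\min_i\|a_i\|_\square .
\]
\end{lemma}

\begin{proof}
The function $T$ is unchanged by reversing an edge and by exchanging the two edges. So it is enough to prove the bound for $h=a_1$. The spectral decomposition of $\bv P$ gives
\begin{equation}\label{eq:mix}
\frac{P^{2k}(u,s)}{\pi(s)}\le1+\frac{\sigma^{2k}}{\sqrt{\pi(u)\pi(s)}}\le3\qquad(u,s\in V).
\end{equation}

Put $\phi_x(u,v)=t(u,x)t(v,x)a_3(x,u,v)$ and $\psi_y(u,v)=t(u,y)t(v,y)a_4(y,u,v)$. For $(x,y)\in\vec E$, define an operator on $L^2(\pi)$ by
\[
(\bv M_{xy}f)(u)=\frac1{d_u}\sum_{v:\,uv\in E}\phi_x(u,v)\,\psi_y(u,v)\,f(v).
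\]
Its adjoint has the same form, with the arguments of $\phi_x$ and $\psi_y$ reversed. With $h_{xy}=h(\cdot,x,y)$ we have
\[
|\Lambda|=\bigl|\Ex_{xy}\langle h_{xy},\bv M_{xy}\,a_2(\cdot,x,y)\rangle\bigr|\le\Ex_{xy}\|\bv M_{xy}^*h_{xy}\| .
\]
Since $\bv M_{xy}\bv M_{xy}^*\succeq0$ and $\|h_{xy}\|\le1$, two applications of Jensen's inequality give
\begin{equation}\label{eq:power}
|\Lambda|^{2k}\le\Ex_{xy}\bigl\langle h_{xy},(\bv M_{xy}\bv M_{xy}^*)^kh_{xy}\bigr\rangle
=\Ex\bigl[h(u,x,y)\,h(s,x,y)\,\Phi_x(W)\,\Psi_y(W)\bigr].
\end{equation}
On the right, $W$ is a random walk of length $2k$, independent of $(x,y)$, that starts at $u\sim\pi$ and ends at $s$. The numbers $\Phi_x(W)$ and $\Psi_y(W)$ are the products of $\phi_x$ and of $\psi_y$ over the steps of $W$, with every second step reversed.

We generate $W$ in another way. First choose $s\sim\pi$. For each $u$ with $P^{2k}(u,s)>0$, choose a random walk $W_u$ from $u$ conditioned to end at $s$. Then choose $u\sim\pi$, and weight the outcome by $P^{2k}(u,s)/\pi(s)$. For fixed $s$ and fixed walks $W_u$, put
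\[
f_0(x,y)=h(s,x,y),\qquad f_1(u,x)=\frac{P^{2k}(u,s)}{3\pi(s)}\,\Phi_x(W_u),\qquad f_2(u,y)=\Psi_y(W_u),
\]
with $f_1=f_2=0$ where $W_u$ is undefined. By (\ref{eq:mix}) these functions take values in $[-1,1]$. The right side of (\ref{eq:power}) is an average of the numbers $3\,\Ex[hf_0f_1f_2]$, so it is at most $3\|h\|_\square$.
\end{proof}

By Lemma~\ref{lem:walk}, we may replace a signing by any function close to it in $\|\cdot\|_\square$. The weak regularity lemma of Frieze and Kannan \cite{fk} provides one that depends on boundedly many types. We need it in the following form.

\begin{lemma}\label{lem:reg}
Let $\xi_1,\dots,\xi_s$ be maps defined on a finite probability space, and let $h_1,\dots,h_L$ be real functions on it with $\sum_i\Ex h_i^2\le1$. For every $\eta>0$, the codomain of each $\xi_j$ has a labelling $\ell_j$ by at most $2^{1/\eta^2}$ labels with the following property. If $h_i'=\Ex[h_i\mid\ell_1(\xi_1),\dots,\ell_s(\xi_s)]$, then
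\[
\Bigl|\Ex\Bigl[(h_i-h_i')\prod_jf_j(\xi_j)\Bigr]\Bigr|\le\eta
\]
for every $i$ and all functions $f_j$ with values in $[-1,1]$.
\end{lemma}

\begin{proof}
Start with constant labellings. If the inequality fails, then by multilinearity it fails for functions $f_j$ with values $\pm1$. Replace each $\ell_j$ by $(\ell_j,f_j)$. By the Cauchy--Schwarz inequality and Pythagoras' theorem, $\sum_i\Ex(h_i')^2$ increases by more than $\eta^2$. This sum never exceeds $1$, so there are at most $1/\eta^2$ steps.
\end{proof}

\section{Types for signings: proof of Theorem~\ref{thm:two}}\label{sec:two}

The upper bound is Claim~\ref{cla:upper}. For the lower bound, fix an integer $k\ge1/(2c)$, so that Lemma~\ref{lem:walk} applies. Let $\eta,\eta'>0$, and let $a$ be any signing. We bound $\Lambda(a)$ in three steps.

\subsection{Types of pairs}

Apply Lemma~\ref{lem:reg}, with parameter $\eta$, to the function $a(u,x,y)$ and the three maps $(x,y)$, $(u,x)$, $(u,y)$. We obtain a labelling $\ell_0$ of $\vec E$ and labellings $\ell_1,\ell_2$ of $V\times V$, each with at most $L=2^{1/\eta^2}$ labels. We also obtain a function $F$ with values in $[-1,1]$ such that
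\[
a'(u,x,y)=F\bigl(\ell_0(x,y),\ell_1(u,x),\ell_2(u,y)\bigr)
\]
satisfies $\|a-a'\|_\square\le\eta$. We put $F=0$ on triples of labels that do not occur. Replace the four arguments of $\Lambda$ one at a time, applying Lemma~\ref{lem:walk} to $(a-a')/2$ each time. This gives
\begin{equation}\label{eq:step1}
\Lambda(a)\le\Lambda(a')+8(3\eta)^{1/2k}.
\end{equation}

For arbitrary vertices $u,v,x,y$ and labels $i,j$, put
\begin{align*}
\Theta(u,v,i;x,y,j)=T(u,v,x,y)&\,F\bigl(j,\ell_1(u,x),\ell_2(u,y)\bigr)\,F\bigl(j,\ell_1(v,x),\ell_2(v,y)\bigr)\\
\times&\,F\bigl(i,\ell_1(x,u),\ell_2(x,v)\bigr)\,F\bigl(i,\ell_1(y,u),\ell_2(y,v)\bigr).
\end{align*}
Then $\Lambda(a')$ is the expectation of $\Theta$ on two independent copies of the triple $(u,v,\ell_0(u,v))$, where $(u,v)$ is uniform in $\vec E$.

\subsection{From edges to random pairs}

Apply Lemma~\ref{lem:reg} again, now on $\vec E$ and with parameter $\eta'$. The functions are the indicators of the events $\ell_0=i$, and the maps are the two ends of an edge. Each vertex receives two labels, which we combine into its type. There are at most $K=4^{1/\eta'^2}$ types.

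The conditional expectations form a probability vector $(\theta_i(u,v))_i$ that depends only on the types of $u$ and $v$. Extend it in any way to the pairs of types on which it is undefined. Splitting according to the types, and using the definition of $\delta$, we get
\begin{equation}\label{eq:model}
\Bigl|\Ex_{(u,v)\in\vec E}\bigl[\mathbf 1[\ell_0(u,v)=i]\,f(u)g(v)\bigr]-\Ex_{u,v\sim\pi}\bigl[\theta_i(u,v)f(u)g(v)\bigr]\Bigr|\le\eta'+K^2\delta
\end{equation}
for every $i$ and all $f,g:V\to[-1,1]$.

A \emph{model triple} $(u,v,i)$ consists of independent $u,v\sim\pi$ and a label $i$ drawn from $\theta(u,v)$. Let $\Lambda^*$ be the expectation of $\Theta$ on two independent model triples.

Fix $(x,y,j)$ and $i$. Once $\ell_1(x,u)$ and $\ell_1(y,u)$ are prescribed, $\Theta$ is a function of $u$ times a function of $v$. So $\Theta$ is a sum of at most $L^2$ products $f(u)g(v)$ with $|f|,|g|\le1$. By (\ref{eq:model}), replacing the first triple by a model triple changes the expectation by at most $L^3(\eta'+K^2\delta)$. This holds for every $(x,y,j)$, and $\Theta$ is symmetric in the two triples. We may therefore replace the second triple as well, and obtain
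\begin{equation}\label{eq:step2}
\Lambda(a')\le\Lambda^*+2L^3(\eta'+K^2\delta).
\end{equation}

\subsection{Rounding to a signing of $K_N$}

\begin{claim}\label{cla:round}
$\Lambda^*\le1-4\gamma_{\iocr}+4\sqrt\delta$.
\end{claim}

\begin{proof}
Choose $w_1,\dots,w_N\sim\pi$ independently. For $b<b'$, independently draw a label $i_{bb'}$ from $\theta(w_b,w_{b'})$. Then choose independent signs $a^*(s,bb')$, for $1\le s\le N$, with means
\[
F\bigl(i_{bb'},\ell_1(w_s,w_b),\ell_2(w_s,w_{b'})\bigr).
\]
This is a signing of $K_N$. For Lemma~\ref{lem:reform}, order the vertices $s$ of $K_N$ as the $w_s$ are ordered in $V$, breaking ties arbitrarily.

For two independent edges of $K_N$, the two triples $(w_b,w_{b'},i_{bb'})$ are independent model triples. The four signs in $S_{a^*}$ are distinct variables. So the expectation of $S_{a^*}$, given all the $w_s$ and all the labels, equals $\Theta$ unless the two triples share a vertex of $G$. In that case $\Theta=0$, and the case has probability at most $4\sqrt\delta$. Hence $\Ex S_{a^*}\ge\Lambda^*-4\sqrt\delta$.

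By Lemma~\ref{lem:reform}, the average of $S_{a^*}$ over the independent pairs is always at most $1-2\,\iocr(K_N)/(3\binom N4)$. Let $N\to\infty$ and use (\ref{eq:gamma}).
\end{proof}

Combining (\ref{eq:maxcut}), (\ref{eq:step1}), (\ref{eq:step2}) and Claim~\ref{cla:round}, we arrive at
\[
\frac{\iocr(G)}{m^2}\ge\gamma_{\iocr}-2\sqrt\delta-2(3\eta)^{1/2k}-\tfrac12L^3(\eta'+K^2\delta).
\]
Choose $\eta$ small in terms of $k$ and $\zeta$, which fixes $L$. Then choose $\eta'$ small, which fixes $K$. By Lemma~\ref{lem:gw}, $\delta\le m^{-c}$. So the total error is below $\zeta$ for large $m$. \qed

\section{Random graphs: proof of Theorem~\ref{thm:three}}\label{sec:three}

Since $pn^2\to\infty$, we have $m=(1+o(1))pn^2/2$.

\subsection{Proof of (i)}

Suppose that $np\to\infty$. Fix sign vectors $f,g$ on all $n$ vertices, with arithmetic means $\bar f,\bar g$. Then $f^T\bv Ag-\Ex f^T\bv Ag$ is a sum of independent centred terms of absolute value at most $2$, and its variance is at most $2pn^2$. For $np\ge36$, Bernstein's inequality shows that it exceeds $6n\sqrt{np}$ in absolute value with probability at most $2e^{-6n}$. There are $4^n$ pairs $f,g$. So, with probability tending to $1$,
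\[
\Bigl|\frac{f^T\bv Ag}{pn^2}-\bar f\bar g\Bigr|\le\frac7{\sqrt{np}}
\]
for all of them. Applying this also with $f$ or $g$ constant, we find that $\delta(G)=O((np)^{-1/2})$. Theorem~\ref{thm:one} now gives $\chi(G)/m^2\to\gamma_\chi$. The formula for $\Cr$ and $\nu_2$ follows from (\ref{eq:hill}) and $\Cr(G)\le\nu_2(G)\le m^2/16$.

Conversely, suppose that $np\le C$ along a subsequence. The expected number of isolated edges is $\binom n2p(1-p)^{2n-4}$. By the second moment method, at least $(e^{-2C}-o(1))m$ edges are isolated. They can be drawn apart from the rest of the graph. Claim~\ref{cla:upper} then gives $\chi(G)/m^2\le(1-e^{-2C})^2\gamma_\chi+o(1)$. \qed

\subsection{Proof of (ii)}

If $np/\log n\to\infty$, then $\sigma(G)=O(\sqrt{\log n/(np)})$ with probability tending to $1$ \cite{chung}. For $np\ge n^c$ and large $n$, this is at most $m^{-c/5}$. So Theorem~\ref{thm:two} applies. \qed

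\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:one} applies to graphs of bounded degree. Non-bipartite Ramanujan graphs of degree $d$ have $\sigma=O(d^{-1/2})$, and so do almost all $d$-regular graphs \cite{friedman}. Their crossing numbers are therefore $(1-o(1))\,d^2n^2/64$, where the error term tends to $0$ as $d\to\infty$. For a given graph, any feasible vector $\bv w$ in Lemma~\ref{lem:gw} with small sum certifies that a random $2$-page drawing, as in Claim~\ref{cla:upper}, is nearly optimal on average. We have not tried to find the true order of the error term.

For $np\ge n^c$, Theorem~\ref{thm:three} shows that
\[
\frac{\iocr(G(n,p))}{\Cr(G(n,p))}\ \longrightarrow\ 16\,\gamma_{\iocr}=\lim_{N\to\infty}\frac{\iocr(K_N)}{Z(N)} .
\]
So $\iocr$, $\ocr$, $\pcr$, $\Cr$ and $\nu_2$ all agree asymptotically on these random graphs if and only if $\iocr(K_N)\sim Z(N)$. In that case the problem of Spencer and T\'oth is answered for $\pcr$ too, in this range of $p$.

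A short argument shows that the limit above is at least $2/3$. Every drawing of $K_{3,3}$ has an independent pair that crosses an odd number of times \cite{tutte}. Mantel's theorem then gives $\iocr(K_{3,n})\ge\binom n2-n^2/4$. Since $\iota(K_{3,n})=6\binom n2$, Claim~\ref{cla:upper} yields $\gamma_{\iocr}\ge1/24$. Hence $\pcr(G(n,p))\ge(1/24-o(1))m^2$, with a constant that does not depend on $c$.

For $\pcr$ and $\iocr$, the range $np=n^{o(1)}$ remains open. There the walks in Lemma~\ref{lem:walk} have unbounded length, and the number of types grows with it.

\end{document}
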